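# A finite-chain lemma and Bernstein–Sato roots of singular rings in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the finiteness and rationality theorem of Jeffries, Núñez-Betancourt and Quinlan-Gallego for Bernstein–Sato roots. The known proof uses degree bounds in one case and the Schwede–Tucker theorem on $F$-jumping numbers in the other. We replace both by one elementary lemma about chains of submodules of a noetherian module. The proof also removes the grading hypothesis from the theorem.

## 1. Introduction

As in [JNQ], all rings are commutative, noetherian and $F$-finite of characteristic $p$. We always write $q=p^e$. Fix an ideal $\mathfrak a=(f_1,\dots,f_r)$ of a ring $R$, with $r\ge1$ and $\mathfrak a^0=R$.

Let $D^{(e)}=D^{(e)}_R=\operatorname{End}_{R^q}(R)=\operatorname{End}_R(F^e_*R)$ be the ring of differential operators of level $e$. For an ideal $\mathfrak b$, the ideal $D^{(e)}\mathfrak b$ consists of the sums $\sum\theta_j(y_j)$ with $\theta_j\in D^{(e)}$ and $y_j\in\mathfrak b$. The $y_j$ may be taken from any generating set of $\mathfrak b$.

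The *differential jumps of level $e$* are the places where the descending chain $n\mapsto D^{(e)}\mathfrak a^n$ drops:
$$B_e=\{n\ge0:\ \mathfrak a^n\not\subseteq D^{(e)}\mathfrak a^{n+1}\}.$$
The ideal $\mathfrak a$ is *(Bernstein–Sato) admissible* if $\#(B_e\cap[0,rp^e))$ is bounded independently of $e$. A *(Bernstein–Sato) root* of $\mathfrak a$ is a limit in $\mathbb Z_p$ of a sequence $\nu_e\in B_e$.

The Malgrange module $N_{\mathfrak a}$ is a module over the ring of locally constant functions $\mathbb Z_p\to\mathbb F_p$. Its fibre at $\alpha\in\mathbb Z_p$ is written $(N_{\mathfrak a})_\alpha$. Both are defined in §5.

Consider the following condition on a ring $R$.

> $(*)$ There is a finitely generated $R$-module $M$ such that every $F^e_*R$, $e\geq 0$, is a direct summand of a finite direct sum of copies of $M$.

A regular ring satisfies $(*)$ with $M=R$, because $F^e_*R$ is flat [Kun] and hence projective. A ring has *finite $F$-representation type* if all the $F^e_*R$ are direct sums of copies of finitely many finitely generated modules $M_i$ (up to shifts, in the graded case). Such a ring satisfies $(*)$ with $M=\bigoplus M_i$.

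**Main Theorem.**

**(A)** *If $R$ satisfies $(*)$, or is a direct summand of a ring that does, then every ideal of $R$ is admissible. In particular, this holds for graded rings of finite $F$-representation type and for direct summands of regular rings.*

**(B)** *Let $\mathfrak a$ be an admissible ideal of any ring $R$. Then:*

1. *$\mathfrak a$ has finitely many roots.*
2. *$N_{\mathfrak a}=\bigoplus_{\alpha\in\mathbb Z_p}(N_{\mathfrak a})_\alpha$, and $(N_{\mathfrak a})_\alpha\neq0$ exactly when $\alpha$ is a root.*
3. *If $R$ is $F$-split, every root is rational and lies in $[-r,0]$.*

This contains Theorems A and B of [JNQ], which together form the main finiteness and rationality result of that paper.

### Previous proofs

For regular rings the theory is due to Mustață [Mus], Bitoun [Bit] and Quinlan-Gallego [QG]. To my knowledge, the only previous proof for singular rings is that of [JNQ]. It treats the two classes of rings separately.

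* For graded rings of finite $F$-representation type, it bounds degrees of generators, following Takagi and Takahashi [TT]. This uses the grading.
* For direct summands of regular rings, it reduces to the regular case in [QG]. That case rests on the discreteness of $F$-jumping numbers.

Discreteness has elementary proofs by degree bounds for rings essentially of finite type over a field [BMS1, Bli]. It was proved for principal ideals in [BMS2, KLZ]. The generality needed here, an arbitrary ideal in an arbitrary $F$-finite regular ring, is a theorem of Schwede and Tucker [ST, Theorem B]. They reduce to the principal case on the normalized blow-up, using parameter test modules and relative Serre vanishing.

In Takeuchi's recent work on Cartier modules and unit $F$-modules [Tak], the analogue of admissibility is an assumption. It is verified there by degree bounds for schemes of finite type over a field.

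### What is new

The main new ingredient is Lemma 1. Together with the pigeonhole principle, it proves (A) for both classes of rings at once and without a grading. The argument uses no test ideals, $F$-jumping numbers, blow-ups, vanishing theorems or degree bounds. Apart from textbook commutative algebra, the only outside result needed for the Main Theorem is Kunz's flatness theorem.

We also shorten the proof of (B2). One annihilator computation replaces the direct limits of fibres and the flatness and local-to-global lemmas used in [JNQ].

Several ideas are borrowed, and all are proved here.

* The use of $x^2$ in Lemma 1 comes from Gabber's proof that the iterated images of one Cartier operator stabilize ([Gab, Lemma 13.1]; see also [BB, Proposition 2.14]). We apply it to a whole family of submodules at once.
* The modules $I_e$ in §3 come from [TT].
* The passage to direct summands and the arguments of §4 are condensed from [JNQ].
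* The basis $Q_u$ in §5 comes from [Mus, QG].

## 2. The finite-chain lemma

Let $M$ be a finitely generated $R$-module. Call a map $\Phi$ from submodules of $M$ to submodules of $M$ a *contraction* if
$$x^2J\subseteq K\ \Longrightarrow\ x\,\Phi(J)\subseteq\Phi(K)$$
for all $x\in R$ and all submodules $J,K$.

**Lemma 1.** *Let $\mathcal F=\bigcup_{e\ge0}\mathcal F_e$ be a set of submodules of $M$, totally ordered by inclusion, with $\mathcal F_0$ finite. Suppose there are finitely many contractions $\Phi_i$ such that, for all $e$, every member of $\mathcal F_{e+1}$ has the form $\Phi_i(J)$ with $J\in\mathcal F_e$. Then $\mathcal F$ is finite.*

*Proof.* Write $J\sim_xK$ if $xJ\subseteq K$ and $xK\subseteq J$. Then:

* $J\sim_xK$ and $K\sim_yL$ imply $J\sim_{xy}L$;
* $J\sim_{x^2}K$ implies $\Phi_i(J)\sim_x\Phi_i(K)$;
* for a prime $\mathfrak p$, we have $J_{\mathfrak p}=K_{\mathfrak p}$ if and only if $J\sim_xK$ for some $x\notin\mathfrak p$.

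Call $x\in R$ *good* if there is a finite set $\mathcal S\subseteq\mathcal F$ such that every $J\in\mathcal F$ satisfies $J\sim_xS$ for some $S\in\mathcal S$.

*Claim. If $\mathcal F_{\mathfrak p}=\{J_{\mathfrak p}:J\in\mathcal F\}$ is finite, then some good element lies outside $\mathfrak p$.*

Choose a finite set $\mathcal S$ with $\mathcal F_0\subseteq\mathcal S\subseteq\mathcal F$ that represents every member of $\mathcal F_{\mathfrak p}$. There are finitely many triples $(i,S,S')$ with $S,S'\in\mathcal S$ and $\Phi_i(S)_{\mathfrak p}=S'_{\mathfrak p}$. Choose one $x\notin\mathfrak p$ such that $\Phi_i(S)\sim_xS'$ for all of them.

We show by induction on $e$ that every member of $\mathcal F_e$ is related by $\sim_{x^2}$ to a member of $\mathcal S$. This is clear for $e=0$. Let $\Phi_i(J)\in\mathcal F_{e+1}$, where $J\sim_{x^2}S\in\mathcal S$. Then $\Phi_i(J)\sim_x\Phi_i(S)$. Hence $\Phi_i(S)_{\mathfrak p}=\Phi_i(J)_{\mathfrak p}=S'_{\mathfrak p}$ for some $S'\in\mathcal S$, and so
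$$\Phi_i(J)\sim_x\Phi_i(S)\sim_xS'.$$
This completes the induction. Thus $x^2$ is good, which proves the Claim.

Let $I$ be the ideal generated by all good elements. Choose good generators $x_1,\dots,x_m$ of $I$, and put $I'=(x_1^2,\dots,x_m^2)$. To each $J\in\mathcal F$ assign a tuple $(S_1,\dots,S_m)$ with $J\sim_{x_j}S_j$, where $S_j$ lies in the finite set attached to $x_j$. This splits $\mathcal F$ into finitely many classes, and $I'K\subseteq J$ whenever $J$ and $K$ lie in the same class.

Each class is a chain in a noetherian module, so it has a largest member $K$. All members of the class lie between $I'K$ and $K$.

Suppose $I\ne R$, and let $\mathfrak p$ be a prime minimal over $I$. Each $(K/I'K)_{\mathfrak p}$ has finite length, so $\mathcal F_{\mathfrak p}$ is finite. The Claim then contradicts $I\subseteq\mathfrak p$. Hence $I=I'=R$, and each class has exactly one member. ∎

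## 3. Proof of (A)

A monomial in $f_1,\dots,f_r$ of degree greater than $r(q-1)$ is divisible by some $f_i^q$. Applying this $k$ times gives
$$\mathfrak a^{kq+m}=(\mathfrak a^k)^{[q]}\,\mathfrak a^m\qquad\text{for }k\ge0,\ m\ge(r-1)(q-1).\tag{1}$$

Assume first that $R$ satisfies $(*)$, with module $M$. For a submodule $J\subseteq M$ put
$$C(J)=\sum_{\psi\in\operatorname{Hom}_R(F_*M,M)}\psi(F_*J),\qquad \Phi_k(J)=C(\mathfrak a^kJ).$$
These maps preserve inclusions, and $C(\mathfrak b^{[p]}J)=\mathfrak b\,C(J)$ for every ideal $\mathfrak b$. Thus $x\Phi_k(J)=\Phi_k(x^pJ)\subseteq\Phi_k(x^2J)$, so each $\Phi_k$ is a contraction. By (1), the $e$-th iterate of $C$ satisfies
$$C^e(\mathfrak a^{kq+m}J)=\mathfrak a^k\,C^e(\mathfrak a^mJ)\qquad\text{for }k\ge 0,\ m\ge(r-1)(q-1).\tag{2}$$

**Step 1: the module $C^e(\mathfrak bM)$ determines $D^{(e)}\mathfrak b$.** Put
$$I_e(\mathfrak b)=\sum_{\psi\in\operatorname{Hom}_R(F^e_*R,M)}\psi(F^e_*\mathfrak b).$$
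By $(*)$, the identity of $F^e_*R$ is a finite sum $\sum_j\iota_j\pi_j$, with $R$-linear maps $\pi_j:F^e_*R\to M$ and $\iota_j:M\to F^e_*R$.

Composition of maps gives $C(I_e(\mathfrak b))\subseteq I_{e+1}(\mathfrak b)$. Equality holds because any $\psi:F^{e+1}_*R\to M$ equals $\sum_j(\psi\circ F_*\iota_j)\circ F_*\pi_j$. Since $I_0(\mathfrak b)=\mathfrak bM$, we get $I_e(\mathfrak b)=C^e(\mathfrak bM)$.

Likewise, composition gives $\sum_j\iota_j(I_e(\mathfrak b))\subseteq D^{(e)}\mathfrak b$. Equality holds because any $\theta\in D^{(e)}$ equals $\sum_j\iota_j\circ(\pi_j\theta)$. Therefore
$$n\in B_e\ \Longrightarrow\ C^e(\mathfrak a^nM)\ne C^e(\mathfrak a^{n+1}M).\tag{3}$$

**Step 2: one chain for all levels.** Put $s=(r-1)(p-1)$. The descending chain $M\supseteq\Phi_s(M)\supseteq\Phi_s^2(M)\supseteq\cdots$ is finite by Lemma 1. Fix $c$ such that $L=\Phi_s^c(M)$ satisfies $\Phi_s(L)=L$. Induction using (2) gives
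$$L=C^c(\mathfrak a^dM),\qquad\text{where } d=(r-1)(p^c-1).$$
For $e,m\ge0$ define $T_e(m)=C^e(\mathfrak a^mL)$.

By (2), we have $C(\mathfrak a^{pm+s}L)=\mathfrak a^mL=C^c(\mathfrak a^{p^cm+d}M)$. Applying $C^e$ gives
$$T_{e+1}(pm+s)=T_e(m)=C^{e+c}(\mathfrak a^{p^cm+d}M).\tag{4}$$
By the first equality, any two of the modules $T_e(m)$ can be written with the same $e$. So these modules are totally ordered by inclusion.

**Step 3: the bound.** Let $\mathcal F_e=\{T_e(m):0\le m\le rp^e\}$. Given $0\le m\le rp^{e+1}$, let $k\ge0$ be least with $m-kp^e\le rp^e$. Then $k\le r(p-1)$, and either $k=0$ or $m-kp^e>(r-1)p^e$. In both cases, using (2) in the second,
$$T_{e+1}(m)=\Phi_k\big(T_e(m-kp^e)\big).$$
By Lemma 1, the set $\mathcal F=\bigcup_e\mathcal F_e$ is finite.

Now consider the descending chain $n\mapsto C^{e+c}(\mathfrak a^nM)$. By (4), its values at the points $n=p^cm+d$, for $0\le m\le rp^e$, lie in $\mathcal F$. So it is nonconstant on fewer than $\#\mathcal F$ of the intervals between consecutive such points. Each interval has length $p^c$. By (3),
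$$\#\big(B_{e+c}\cap[0,rp^{e+c})\big)\le d+p^c\,\#\mathcal F\qquad\text{for all }e\ge0.$$
Hence $\mathfrak a$ is admissible.

**Step 4: direct summands.** Let $R\subseteq S$ have an $R$-linear retraction $\rho$. Suppose $n$ is not a jump of level $e$ of $\mathfrak aS$. Then every $x\in\mathfrak a^n$ is a sum $\sum\theta_j(y_j)$ with $\theta_j\in D^{(e)}_S$ and $y_j\in\mathfrak a^{n+1}$. So $x=\sum\rho\theta_j(y_j)$, where $\rho\theta_j|_R\in D^{(e)}_R$.

Thus every jump of $\mathfrak a$ is a jump of $\mathfrak aS$ of the same level. In particular, $\mathfrak a$ is admissible if $\mathfrak aS$ is. This proves (A). ∎

## 4. Proof of (B1) and (B3)

The jumps of any ideal in any ring have two basic properties.

* **(P1)** $B_{e+1}\subseteq B_e$. This holds because $D^{(e)}\subseteq D^{(e+1)}$.
* **(P2)** If $n\in B_e$ and $n>r(q-1)$, then $n-q\in B_e$. Otherwise, multiplying $\mathfrak a^{n-q}\subseteq D^{(e)}\mathfrak a^{n-q+1}$ by $\mathfrak a^{[q]}$ and using (1) would give $n\notin B_e$.

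Let $X$ be the set of roots, and put $X_e=B_e+p^e\mathbb Z_p$. The sets $X_e$ are closed, and they decrease by (P1). So a $p$-adic limit of jumps whose levels tend to infinity lies in every $X_e$. Conversely, a point of $\bigcap X_e$ is congruent modulo $p^e$ to some $\nu_e\in B_e$ for every $e$, so it is a root. Hence
$$X=\bigcap_eX_e,\tag{5}$$
and it suffices to have jumps at infinitely many levels in the definition of a root.

**Proof of (B1).** By (P2) and admissibility, each $X_e$ consists of at most $K$ residue classes modulo $p^e$, with $K$ independent of $e$. Any $K+1$ distinct $p$-adic integers are distinct modulo $p^e$ for large $e$. So $\#X\le K$. ∎

**Proof of (B3).** Let $\sigma:F_*R\to R$ split the Frobenius map $F$. For ideals $\mathfrak b$ and $\mathfrak c$,
$$\mathfrak b\subseteq D^{(e)}\mathfrak c\iff\mathfrak b^{[p]}\subseteq D^{(e+1)}\mathfrak c^{[p]}.\tag{6}$$
Indeed, if $x=\sum\theta_j(y_j)$ with $\theta_j\in D^{(e)}$, then $x^p=\sum(F\theta_j\sigma)(y_j^p)$, and $F\theta_j\sigma\in D^{(e+1)}$. Conversely, if $x^p=\sum\theta_j(y_j^p)$ with $\theta_j\in D^{(e+1)}$, then $x=\sum(\sigma\theta_jF)(y_j)$, and $\sigma\theta_jF\in D^{(e)}$.

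We have $(\mathfrak a^n)^{[p]}\subseteq\mathfrak a^{pn}$, and (1) gives $\mathfrak a^{pn+r(p-1)+1}\subseteq(\mathfrak a^{n+1})^{[p]}$. So if $n\in B_e$, then (6) shows that $\mathfrak a^{pn}\not\subseteq D^{(e+1)}\mathfrak a^{pn+r(p-1)+1}$. This is the third property.

* **(P3)** If $n\in B_e$, then $pn+i\in B_{e+1}$ for some $0\le i\le r(p-1)$.

Let $\alpha=\lim\nu_e$ be a root, and apply (P3) to each $\nu_e$. Some value of $i$ occurs infinitely often, and for this value $p\alpha+i$ is a root. Iterating, we get roots
$$\alpha_k=p^k\alpha+i_k,\qquad i_k\in\mathbb Z,\quad 0\le i_k\le r(p^k-1).$$
By (B1), two of the $\alpha_k$ coincide, so $\alpha$ is rational. The $\alpha_k$ therefore lie in a finite set of rational numbers. Taking real limits in $\alpha=\alpha_k/p^k-i_k/p^k$ gives $\alpha\in[-r,0]$. ∎

## 5. Proof of (B2)

We first recall the definition of $N_{\mathfrak a}$. Let $P=R[t_1,\dots,t_r]$, graded by degree in $t$, and let
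$$H=H^r_{(f_1-t_1,\dots,f_r-t_r)}(P).$$
Let $\delta_q\in H$ be the Čech class of $\prod_i(f_i-t_i)^{-q}$, and put $\delta=\delta_1$. An operator $\xi\in D_P^{(e)}$ acts on $H$ by $\xi(h\delta_{q'})=\xi(h)\delta_{q'}$, for $h\in P$ and powers $q'\geq q$ of $p$. For $k=0,1$ put
$$V^k_e=\{\xi\in D^{(e)}_P:\ \xi\big((t)^j\big)\subseteq(t)^{j+k}\text{ for all }j\ge0\},\qquad V^k=\bigcup_eV^k_e.$$
Then $N=N_{\mathfrak a}=V^0\delta/V^1\delta$.

Let $\mathcal C$ be the ring of locally constant functions $\varphi:\mathbb Z_p\to\mathbb F_p$. Such a function acts on the degree $j$ part of $P$ as the scalar $\varphi(-r-j)$. For large $e$ it is constant on residue classes modulo $q$, and then this operator lies in $V^0_e$. So $N$ is a $\mathcal C$-module. Its fibre at $\alpha$ is $N_\alpha=N/\mathfrak m_\alpha N$, where $\mathfrak m_\alpha=\{\varphi:\varphi(\alpha)=0\}$.

**Proposition 2.** *For any ideal $\mathfrak a$, a function $\varphi\in\mathcal C$ annihilates $N$ if and only if it vanishes on $X$.*

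*Proof.* Take $e$ so large that $\varphi$ is constant on residue classes modulo $q$. Let $U=\{0,\dots,q-1\}^r$. For $u\in U$ put $\bar u=(q-1,\dots,q-1)-u$. Write $|u|$ for the sum of the entries of a multi-index.

The $f_i-t_i$ are polynomial coordinates on $P$ over $R$, so $P\delta_q\cong P/(t_1^q-f_1^q,\dots,t_r^q-f_r^q)$. This module is $R$-free on the elements $Q_u=t^{\bar u}\delta_q$ for $u\in U$. The identity $(y-z)^{q-1}=\sum_{j<q}y^jz^{q-1-j}$ gives
$$\delta=\sum_{u\in U}f^uQ_u,\qquad \varphi\delta=\sum_{u\in U}\varphi(|u|)f^uQ_u.\tag{7}$$

An operator in $D^{(e)}_P$ is linear over $R^q[t_1^q,\dots,t_r^q]$. It is therefore given by arbitrary $R^q$-linear maps $Rt^{\bar v}\to P$, one for each $v\in U$. Since $R$ is finite over $R^q$, the operator is uniquely a finite sum of terms indexed by $(u,v,w)\in U\times U\times\mathbb Z_{\ge0}^r$, of the form
$$x\,t^{\bar v}\mapsto\theta(x)\,t^{\bar u+qw},\qquad x\,t^{\overline{v'}}\mapsto0\quad(v'\ne v),$$
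where $x\in R$ and $\theta\in D^{(e)}_R$.

Such a term is homogeneous of degree $|v+qw|-|u|$, and it sends $\delta$ to $\theta(f^{v+qw})Q_u$. An operator lies in $V^k_e$ exactly when all its nonzero terms have degree at least $k$. As $v+qw$ runs through all of $\mathbb Z_{\ge0}^r$, we obtain
$$V^1_e\delta=\bigoplus_{u\in U}\big(D^{(e)}\mathfrak a^{|u|+1}\big)Q_u.\tag{8}$$

By (7) and (8), $\varphi\delta\in V^1_e\delta$ if and only if $f^u\in D^{(e)}\mathfrak a^{|u|+1}$ for all $u\in U$ with $\varphi(|u|)\ne0$. Multiplication by the $f^{qw}$ shows that $U$ may be replaced here by $\mathbb Z_{\ge0}^r$. The condition then says that $\varphi$ vanishes on $B_e$, or equivalently on $X_e$.

The set where $\varphi\neq0$ is compact. By (5), it misses $X_e$ for large $e$ if and only if it misses $X$. So $\varphi\delta\in V^1\delta$ if and only if $\varphi$ vanishes on $X$.

Finally, modulo $V^1$ every operator in $V^0$ is homogeneous of degree zero, and such operators commute with $\varphi$. So $\varphi N=0$ if and only if $\varphi\delta\in V^1\delta$. ∎

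Now let $\mathfrak a$ be admissible, so that $X$ is finite. By Proposition 2, $N$ is a faithful module over
$$\mathcal C/\operatorname{Ann}N=\prod_{\alpha\in X}\mathbb F_p.$$
The idempotents of this product split $N$ into nonzero summands, one for each $\alpha\in X$. These summands are the fibres $N_\alpha$, and all other fibres vanish. This proves (B2) and completes the proof of the Main Theorem. ∎

## 6. Complements

Nothing in this section is needed for the Main Theorem. The first result strengthens [JNQ], where rationality is proved only for $F$-split rings.

**Corollary 3.** *For the rings in (A), all roots of all ideals are rational, whether or not $R$ is $F$-split.*

*Proof.* By Step 4 we may assume that $R$ satisfies $(*)$. Put $E_e=\{m\ge 0:T_e(m)\ne T_e(m+1)\}$. These sets satisfy (P1) because $T_{e+1}(m)=C(T_e(m))$. They satisfy (P2) by (2), and (P3) by (4). Also $\#(E_e\cap[0,rp^e))<\#\mathcal F$. So the arguments of §4 show that every $p$-adic limit of elements $m_e\in E_e$, along infinitely many $e$, is rational.

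Let $\alpha=\lim\nu_e$ be a root. If $\nu_e<d$ infinitely often, then $\alpha$ is an integer. Otherwise, (3) and (4) show that for large $e$ we have $\nu_{e+c}=p^cm_e+d+i_e$, with $m_e\in E_e$ and $0\le i_e<p^c$. Along a subsequence $i_e$ is a constant $i$. Then $m_e\to(\alpha-d-i)/p^c$, so $\alpha$ is rational. ∎

Next we recover the refinement of (B3) mentioned in a footnote to Theorem B of [JNQ].

**Corollary 4.** *If $R$ is local and $F$-split, and $\mathfrak a$ is a proper admissible ideal of analytic spread $\ell$, then its roots lie in $[-\ell,0]$.*

*Proof.* After the faithfully flat extension $R\to R[x]_{\mathfrak mR[x]}$, the ideal $\mathfrak a$ has a reduction $\mathfrak b$ generated by $\ell$ elements [HS, §§8.3–8.4]. Thus $\mathfrak a^{n+h}\subseteq\mathfrak b^n\subseteq\mathfrak a^n$ there, for some $h$ and all $n$. The pigeonhole principle for $\mathfrak b$ gives
$$\mathfrak a^{p^kn+\ell(p^k-1)+h+1}\subseteq(\mathfrak a^{n+1})^{[p^k]},$$
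and this inclusion descends to $R$. Using it and $k$ applications of (6) in the proof of (B3), we may take $0\le i_k\le\ell(p^k-1)+h$. The same real limit gives $\alpha\ge-\ell$. ∎

Finally we recover Theorem D of [JNQ], by a condensed form of the argument given there. A *differential threshold* is a real limit of a sequence $\nu_e/p^e$ with $\nu_e\in B_e$.

**Proposition 5.** *Let $R$ be $F$-split and let $\mathfrak a$ be any ideal. The roots in $\mathbb Z_{(p)}$ and the negatives of the differential thresholds in $\mathbb Z_{(p)}$ have the same image in $\mathbb Z_{(p)}/\mathbb Z$.*

*Proof.* Given $m\in B_{e+1}$, put $n_0=\max\{0,\lceil(m-r(p-1))/p\rceil\}$ and $n_1=\lfloor m/p\rfloor+1$. Then $\mathfrak a^m\subseteq(\mathfrak a^{n_0})^{[p]}$ by (1), and $(\mathfrak a^{n_1})^{[p]}\subseteq\mathfrak a^{m+1}$. By (6), some $n\in B_e$ lies in $[n_0,n_1)$, and so $pn\le m\le pn+r(p-1)$.

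It follows that the closed sets $Y_e=\bigcup_{n\in B_e}[n/p^e,(n+r)/p^e]$ decrease. As in (5), their intersection is the set of thresholds, and jumps at infinitely many levels suffice to define a threshold.

Let $\gamma\in\mathbb Z_{(p)}$, and consider the infinitely many $e$ with $(p^e-1)\gamma\in\mathbb Z$.

If $\gamma$ is a threshold, then $\gamma\in Y_e$. So there are jumps $(p^e-1)\gamma+j_e\in B_e$ with bounded integers $j_e$. Some value $j$ occurs infinitely often, and the $p$-adic limit $j-\gamma$ is a root.

If $-\gamma$ is a root, then (5) and (P2) give jumps $(p^e-1)\gamma+j_ep^e\in B_e\cap[0,rp^e)$. The integers $j_e$ are again bounded. Some value $j$ occurs infinitely often, and $\gamma+j$ is a threshold. ∎
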